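# Exact spin and density edge response of large quantum dots at arbitrary filling factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal dipole response of a quantum dot is derived from the $N$-electron Hamiltonian, with the bare Coulomb interaction and all Landau levels, in the large-$N$ limit at fixed filling factor. For generic, vanishingly weak perturbations of the external fields, we prove that the spin, density and mixed edge strengths converge to spectral measures of one explicit integral operator. The spin channel has no mode of its own: it excites the edge and acoustic magnetoplasmons, with weights fixed by the alternation of spin among the Landau levels. In a parabolic dot all the edge spin strength lies at or below the lower Kohn frequency. In the electrostatic limit we obtain every line and weight in closed form, and the ratio of spin to density polarizability diverges whenever the central filling factor exceeds one. In a flat dot the mean spin frequency oscillates with filling factor and is softest at even values.

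## I. INTRODUCTION

Far-infrared absorption [1] and Raman scattering [2] give access to the collective modes of quantum dots in a perpendicular magnetic field $B$. The operators of interest are the density dipole $D_\rho=\sum_i x_i$ and the spin dipole $D_m=\sum_i x_i\sigma_i$, where $\sigma_i=\pm1$ is the spin along the field. Each response has a branch of positive $B$ dispersion and an edge branch of negative dispersion. For parabolic confinement Kohn's theorem [3] determines the density response, but not the spin response.

Serra, Barranco, Emperador, Pi and Lipparini [4] computed both in the time-dependent local-spin-density approximation (TDLSDA). They found that $D_m$ excites the magnetoplasmon of a polarized dot. They also found that the spin edge mode is soft at even filling factors $\nu$ and unstable for $1<\nu\le2$. Their vibrating potential model (VPM) reduces the edge spin strength to two lines, one of them the Kohn mode with weight $(2S_z/N)^2$. Later studies extended the density functional treatment to transverse and multipole modes [5], and examined the $\nu=2$ droplet by exact diagonalization [6]. These calculations are either approximate or restricted to small systems.

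Large dots consist of alternating compressible and incompressible rings [7]. Hydrodynamics predicts that a smooth edge supports acoustic modes besides the edge magnetoplasmon [8], and these are known explicitly for the parabolic dot [9]. On the rigorous side, Lieb, Solovej and Yngvason [10] proved that magnetic Thomas–Fermi theory gives the ground state energy and density as $N\to\infty$. Périce [11] studied the filling of several Landau levels in a mean-field limit, and Périce and Rougerie [12] obtained drift dynamics from the Hartree equation. None of these works determines a strength function of the many-electron problem.

Here we determine the exact edge strength functions in the limit of Ref. [10], for any number of occupied Landau levels. We use no density functional, random phase approximation or Landau level projection. The operator that appears is the classical one of Refs. [8,9], written for a stepped density profile. What is new is its derivation from the Schrödinger equation in this regime and the resulting spin and mixed strengths.

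The proof combines the equations-of-motion variational principle [13] with an average over weak random fields. The use of concavity to control such averages is borrowed from statistical mechanics [14]. Two restrictions apply throughout: the Zeeman energy dominates the exchange energy in our limit, and the statements hold for most realizations of the weak fields.

## II. THE LONGITUDINAL RESPONSE

We measure energies in units of $\hbar\omega_c$, and choose the unit of length so that the magnetic length $\ell$ obeys $2\pi\ell^2N=1$. A full spin-resolved Landau level then holds $N$ electrons per unit area. The Hamiltonian is

$$
H=\sum_{i=1}^N\Big[\tfrac12\boldsymbol\pi_i^2-\tfrac12Z\sigma_i+U(r_i)+w(\mathbf r_i,\sigma_i)\Big]+\frac{\lambda}{N}\sum_{i<j}V(\mathbf r_i-\mathbf r_j). \tag{1}
$$

Here $V=1/r$, $\boldsymbol\pi=-i\ell\nabla+\mathbf r^\perp/2\ell$, and $\mathbf r^\perp=(-y,x)$. The Zeeman ratio is $Z=|g^*|m^*/2$, with $0<Z<1$. The coupling $\lambda$ is $(N/2\pi)^{1/2}$ times the ratio of the Coulomb energy at one magnetic length to $\hbar\omega_c$. We let $N\to\infty$ with $Z$, $\lambda$ and $U$ fixed. The Landau levels, labeled $j=0,1,\dots$, have spin $\sigma_j=(-1)^j$ and increasing energies $e_j=\lfloor j/2\rfloor+\frac12-\frac12Z\sigma_j$.

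The confining potential is

$$
U=\tfrac12\kappa r^2-\lambda V*n_+,\qquad\kappa>0,
$$

where $n_+(r)\ge0$ is smooth, nonincreasing and compactly supported. This includes the parabola and a smoothed version of the disk potential of Ref. [4].

The weak perturbation is

$$
w=\delta\sum_k\xi_kf_k,\qquad \delta\to0,\quad N^{1/8}\delta\to\infty. \tag{2}
$$

The $\xi_k$ are independent, with a common $C^2$ probability density supported in $[-1,1]$. We take $f_1=x$ and $f_2=\sigma x$. The other $f_k$ are electrostatic ring potentials, proportional to $\beta((r-r_0)/r_1)\cos\theta$ and $\beta((r-r_0)/r_1)\sin\theta$ for all rational $0<r_1<r_0$. Here $\beta\ge0$ is a fixed smooth bump supported in $[-1,1]$. The amplitudes are nonzero and decrease fast enough for the ring series to converge in the Schwartz class.

Let $|0\rangle$ be any ground state of $H$, with energy $E$. For $A,B=\rho,m$ we define

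$$
S_{AB}(\omega)=\sum_{E_n>E}\mathrm{Re}\big[\langle0|D_A|n\rangle\langle n|D_B|0\rangle\big]\,\delta\Big(\omega-\frac{E_n-E}{\ell^2}\Big). \tag{3}
$$

On this frequency scale the lower Kohn mode of a parabolic dot lies at $\omega=\kappa$, and the upper branch moves to infinity. The static polarizabilities are $\alpha_{AB}=2\ell^{-2}\int S_{AB}\,d\omega/\omega$.

The magnetic Thomas–Fermi functional is

$$
\mathcal E_w=\sum_j\int(e_j+U+w_j)\rho_j+\frac\lambda2\,\mathcal C\Big(\sum_j\rho_j\Big),\qquad \mathcal C(\tau)=\int\tau\,(V*\tau),
$$

with $0\le\rho_j\le1$, $\sum_j\int\rho_j=1$ and $w_j=w(\cdot,\sigma_j)$. By Theorems 2.1 and 2.2 of Ref. [10], $\mathcal E_0$ has a unique minimizer $\{\nu_j\}$. In terms of the local filling factor $\nu(r)=\sum_j\nu_j$ and the potential $\phi=U+\lambda V*\nu$, level $j$ is full where $e_j+\phi<\mu$ and empty where $e_j+\phi>\mu$.

Appendix A shows that the sets $A_j=\{e_j+\phi=\mu\}$ are disjoint annuli, the innermost possibly a disk or a point. The function $\nu$ is continuous, strictly decreasing in the interior $\Omega$ of their union, and locally constant outside them.

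We may therefore slice the dot into layers $0<t<\nu(0)$. Layer $t$ is a disk whose radius $r(t)$ solves $\nu(r(t))=t$, and its spin is $\sigma(t)=(-1)^{\lfloor t\rfloor}$. On $L^2(0,\nu(0))$ we introduce

$$
(Kv)(t)=\lambda\int k\big(r(t),r(t')\big)\,v(t')\,dt',\qquad
k(r,r')=\int_0^{2\pi}\frac{\cos\theta\,d\theta}{\sqrt{r^2+r'^2-2rr'\cos\theta}}>0,
$$

and the two unit vectors

$$
v_\rho=\sqrt\pi\,r(t),\qquad v_m=\sqrt\pi\,r(t)\,\sigma(t). \tag{4}
$$

Since $\phi'=0$ in $\Omega$,

$$
(Kr)(t)=U'(r(t)). \tag{5}
$$

The kernel is positive, so Schur's test gives $\|K\|\le\sup U'/r$.

## III. RESULTS

Our main result is the following. *For every bounded continuous function $b$ on $[0,\infty)$, and for $A,B=\rho,m$,*

$$
4\pi\int_0^\infty S_{AB}(\omega)\,b(\omega)\,\frac{d\omega}{\omega}\;\longrightarrow\;\big\langle K^{-1/2}v_A,\;b(K)\,K^{-1/2}v_B\big\rangle \tag{6}
$$

*in probability as $N\to\infty$. The operator $K$ is strictly positive, and the right-hand side is finite.*

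In other words, $4\pi S_{AB}(\omega)$ tends to $\langle v_A,\delta(\omega-K)v_B\rangle$. The choice $b=1$ gives $\alpha_{AB}/N\to\langle v_A,K^{-1}v_B\rangle$.

The two channels thus have the same total edge strength and are governed by the same operator. They coincide if $\nu(0)\le1$. Otherwise, write $v_\rho=v_\uparrow+v_\downarrow$ and $v_m=v_\uparrow-v_\downarrow$. The mean frequencies $\bar\omega_A=\langle v_A,Kv_A\rangle$ then satisfy

$$
\bar\omega_m=\bar\omega_\rho-4\langle v_\uparrow,Kv_\downarrow\rangle<\bar\omega_\rho . \tag{7}
$$

The spin response is softer than the density response for every confinement in our class, in qualitative agreement with experiment [2].

For a parabola, Eq. (5) shows that $v_\rho$ is an eigenvector with eigenvalue $\kappa=\|K\|$. This eigenvalue is simple because the kernel is positive. Its weight in the spin channel is $\langle v_\rho,v_m\rangle^2=\lim(2S_z/N)^2$, as in the VPM. The remaining weight, which the VPM places in one line, is spread over the spectrum of $K$ below $\kappa$.

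We now derive Eq. (6). Let $\mathcal S$ be the real span of the $f_k$, and let $\mathcal G\subset\mathcal S$ be the span of the ring potentials supported in $\Omega$. A dipolar field $f=a_\sigma(r)\cos\theta+a'_\sigma(r)\sin\theta$ defines the operator $F=\sum_if(\mathbf r_i,\sigma_i)$ and the vector

$$
v_f(t)=\sqrt\pi\,(a_{\sigma(t)}+ia'_{\sigma(t)})(r(t)).
$$

For $f=x$ and $f=\sigma x$ this gives Eq. (4). Let $L=(H-E)/\ell^2$, acting on the excited states. The Appendices establish three facts.

**(a)** The operator $K$ is strictly positive, and $u_f=K^{-1/2}v_f$ exists for every smooth dipolar $f$. The vectors $u_g$, $g\in\mathcal G$, are dense, and

$$
\chi(f)\equiv\|u_f\|^2=\sup_{g\in\mathcal G}\big[2\,\mathrm{Re}\langle v_f,-iv_g\rangle-\langle v_g,Kv_g\rangle\big]. \tag{8}
$$

**(b)** For each $\xi$,

$$
\frac EN=\mathcal E_w[\nu]-\frac12\chi(w)+o(\delta^2), \tag{9}
$$

and the remainder is $O(\delta^2)$ uniformly in $\xi$.

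**(c)** For each $g\in\mathcal G$ there is a Hermitian operator $\Gamma_g$, linear in $g$, with the following properties. Let $Y_g$ and $I_f$ be the excited components of $\sqrt{4\pi}\,\ell^2\Gamma_g|0\rangle$ and $\sqrt{4\pi}\,F|0\rangle$. Then, uniformly in $\xi$ and in the choice of ground state,

$$
N^{-1}\langle i[\Gamma_g,F]\rangle\to\mathrm{Re}\langle v_f,-iv_g\rangle, \tag{10}
$$

$$
\limsup\|L^{1/2}Y_g\|^2\le\langle v_g,Kv_g\rangle, \tag{11}
$$

$$
\|(1+L)^{-1}L^{1/2}(Y_g-I_g)\|\to0. \tag{12}
$$

Put $J_f=L^{-1/2}I_f$, so that $N\|J_f\|^2$ is the exact polarizability associated with $F$. Adding $sF$ to $H$ amounts to moving $\xi$ along a line, and $E$ is concave in $s$. It is therefore twice differentiable for almost every $\xi$. At such a point all ground states have the same $\langle F\rangle$, so $F$ does not mix them. The first-order perturbed state, used as a trial state, then gives

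$$
N\|J_f\|^2\le-\partial_s^2E. \tag{13}
$$

Because $F$ does not mix ground states, the left side of Eq. (10) equals $\mathrm{Re}\langle-iY_g,I_f\rangle$. Expanding the square and using Eqs. (10) and (11), we find

$$
0\le\|J_f+iL^{1/2}Y_g\|^2\le\|J_f\|^2-\chi(f)+\|u_f+iKu_g\|^2+o(1). \tag{14}
$$

By Eq. (8) the last norm can be made arbitrarily small. Hence $\|J_f\|^2\ge\chi(f)-o(1)$, uniformly.

Next we average Eq. (13) over $\xi$. For a concave function, minus the pointwise second derivative is at most minus the distributional one. We can therefore integrate twice by parts, moving both derivatives onto the probability density at the cost of a factor $\delta^{-2}$. The term $\mathcal E_w[\nu]$ is affine in $\xi$ and drops out. Equation (9) and dominated convergence show that the mean of $-N^{-1}\partial_s^2E$ is at most $\chi(f)+o(1)$. Combined with the uniform lower bound, this gives

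$$
\|J_f\|^2\to\chi(f),\qquad \mathrm{Re}\langle J_f,J_h\rangle\to\mathrm{Re}\langle u_f,u_h\rangle \tag{15}
$$

in probability, for all $f,h\in\mathcal S$. The second limit follows from the first by polarization.

The variational bound is thus saturated, and this fixes the dynamics. Apply Eq. (14) with $f=h-g$ and test function $\pm g$, and multiply the vector by $(1\mp iL)^{-1}$. By Eq. (12) we may replace $L^{1/2}Y_g$ with $LJ_g$. The result is

$$
\big\|(1\mp iL)^{-1}J_h-J_g\big\|\le\big\|u_h-(1\mp iK)u_g\big\|+o(1). \tag{16}
$$

By (a), we can choose $u_g$ as close as we wish to $(1\mp iK)^{-1}u_h$. Iterating Eq. (16) and using Eq. (15),

$$
\langle J_h,(1+L^2)^{-n}J_h\rangle\to\langle u_h,(1+K^2)^{-n}u_h\rangle,\qquad n=0,1,2,\dots
$$

Polynomials in $(1+\omega^2)^{-1}$ are dense in $C[0,\infty]$, and the limiting measure has no mass at infinity. The spectral measures therefore converge weakly. Taking $h=x$, $\sigma x$ and $x+\sigma x$ proves Eq. (6).

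The lower bound in this argument used no averaging. For the circular dot with $w=0$, every sequence of ground states obeys

$$
\liminf\alpha_{mm}/N\ge\langle v_m,K^{-1}v_m\rangle, \tag{17}
$$

where $\alpha_{mm}$ is taken to be infinite if $D_m$ mixes degenerate ground states.

## IV. THE ELECTROSTATIC LIMIT

The spectrum becomes explicit if we let $\lambda\to\infty$ after $N\to\infty$. We consider two cases:

- A parabola with $\kappa/\lambda$ fixed. The electrostatic minimizer is $\nu_\infty=\nu_0\sqrt{1-r^2/R^2}$, with $2\pi\nu_0R^2=3$ and $\kappa/\lambda=\pi^2\nu_0/2R$ (Proposition 3.3 of Ref. [10]).
- A neutral disk, with $\int n_+=1$ and $\kappa$ fixed. Here $\nu_\infty=n_+$.

In both cases, using $\nu_\infty$ as a trial density gives $\mathcal C(\nu-\nu_\infty)=O(1/\lambda)$. The profiles are monotone, so $r(t)$ converges almost everywhere, and $r(t)^2$ converges in $L^1$.

The positive kernel $rr'k(r,r')$ has integral $\int rU'\,dt/\lambda$ by Eq. (5), and this converges to its value for $\nu_\infty$. By Scheffé's lemma the kernel converges in $L^1$. Moreover, $K/\lambda$ maps functions bounded by $r(t)$ to functions bounded by $Cr(t)$. All moments $\langle v_A,(K/\lambda)^nv_B\rangle$ therefore converge, and we may compute the limiting strengths with $\nu_\infty$.

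For the parabola, set $\eta=t/\nu_0=\sqrt{1-r^2/R^2}$. We use the classical identity [9,15]

$$
V*\big[\eta^{-1}P_l^1(\eta)\cos\theta\big]=\pi^2R\,c_nc_{n+1}\,P_l^1(\eta)\cos\theta,\qquad l=2n+1,\quad c_n=4^{-n}\binom{2n}{n},
$$

valid on the disk $r<R$. It shows that the functions $P_l^1=\sqrt{1-\eta^2}\,P_l'$ with odd $l$, which are complete on $(0,1)$, are eigenfunctions of $K$. Their frequencies are

$$
\omega_n/\kappa=2c_nc_{n+1}=1,\ \tfrac38,\ \tfrac{15}{64},\ \tfrac{175}{1024},\dots \tag{18}
$$

Since $\int_0^1(P_l^1)^2d\eta=l(l+1)/(2l+1)$, the spin weights are

$$
p_n=\frac{3(2l+1)}{2l(l+1)}\Big[\int_0^1\sigma\,(1-\eta^2)P_l'\,d\eta\Big]^2 .
$$

Legendre's equation gives $[(1-\eta^2)^2P_l'']'=-(l-1)(l+2)(1-\eta^2)P_l'$. For $n\ge1$ only the jumps of $\sigma$, at $\eta_j=j/\nu_0$, contribute:

$$
p_n=\frac{6(2l+1)}{l(l+1)(l-1)^2(l+2)^2}\Big[\sum_{1\le j<\nu_0}(-1)^j(1-\eta_j^2)^2P_l''(\eta_j)\Big]^2 . \tag{19}
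$$

The Kohn weight is $p_0=(2S_z/N)^2$. At integer $\nu_0$, the polarization $2S_z/N$ equals $3/(4\nu_0)$ for even values and $3/(4\nu_0)+1/(4\nu_0^3)$ for odd ones.

For example, at $\nu_0=2$ we have $p_0=9/64$ and $p_1=5103/8192$. The dominant spin line lies at $3/8$ of the lower Kohn frequency and carries 62% of the edge strength. The Kohn mode carries 14%, and the rest lies in lower lines.

These lower lines control the polarizability. With $\theta_j=\arccos\eta_j$, Laplace's asymptotic formula for $P_l$ gives

$$
\frac{\kappa\,p_n}{\omega_n}=\frac6l\Big[\sum_j(-1)^j(1-\eta_j^2)^{3/4}\cos\big((l+\tfrac12)\theta_j-\tfrac\pi4\big)\Big]^2+O(l^{-2}).
$$

The $\theta_j$ are distinct and lie in $(0,\pi/2)$, so the oscillating terms have bounded sums. Hence

$$
\sum_{n\le M}\frac{\kappa\,p_n}{\omega_n}=\frac32\sum_{1\le j<\nu_0}\Big(1-\frac{j^2}{\nu_0^2}\Big)^{3/2}\ln M+O(1). \tag{20}
$$

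The integral of $1/\omega$ is lower semicontinuous under weak convergence, and $\alpha_{\rho\rho}/N\to1/\kappa$. It follows that the large-$N$ value of $\alpha_{mm}/\alpha_{\rho\rho}$, finite for every $\lambda$, diverges as $\lambda\to\infty$ whenever $\nu_0>1$. By Eq. (17) the divergence also holds for the unperturbed dot. For $\nu_0\le1$ the limiting spin strength is the Kohn line alone. The threshold $\nu_0=1$ is also the lower end of the interval in which Ref. [4] reported an instability.

Finally, consider a flat dot. Let $n_+$ equal $\nu$ up to a radius $R$, and fall smoothly to zero over a width $d\ll R$ with a fixed shape. Near the edge,

$$
k(r,r')=\frac2R\ln\frac{R}{|r-r'|}+O(1/R),
$$

and $|r(t)-r(t')|\ge C^{-1}d\,|t-t'|$. Therefore

$$
\frac{\bar\omega_A}{\lambda}=\frac2R\ln\frac Rd\,\Big(\int v_A\,dt\Big)^2+O(1).
$$

The integral $\int_0^\nu\sigma\,dt$ is the distance from $\nu$ to the nearest even integer, so that

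$$
\lim_{d\to0}\frac{\bar\omega_m}{\bar\omega_\rho}=\Big[\frac{\mathrm{dist}(\nu,2\mathbb Z)}{\nu}\Big]^2 . \tag{21}
$$

This ratio is $1/\nu^2$ at odd filling and vanishes at even filling. The oscillation concerns the centroid of the strength and comes from the admixture of the edge magnetoplasmon. It should be distinguished from the oscillation of the spin peak position found in TDLSDA.

## V. SUMMARY AND OUTLOOK

We have obtained the exact longitudinal edge response of a large dot at arbitrary filling factor. In the compressible rings a spin probe acts as a charge probe whose sign changes from one ring to the next. This accounts for the coupling of the two channels and for the softness of the spin response. For a parabola in the electrostatic limit, the single spin line of the VPM is replaced by the series in Eqs. (18) and (19).

Three questions remain open. We have not resolved the branch of positive $B$ dispersion. For $w=0$ we have proved only the inequality (17). Finally, the GaAs dots of Ref. [4] have exchange energies well above the Zeeman energy, so our result does not decide whether the TDLSDA instability occurs at those parameters. Large dots in materials with a large $g$ factor are closer to the regime treated here.

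## APPENDIX A: THE EQUILIBRIUM PROFILE

The minimizer is radial by uniqueness. It is bounded and compactly supported because $\phi\ge U$. We study it by the method of moving planes, extending $\phi$ to three dimensions as

$$
\Phi(\mathbf r,z)=\tfrac12\kappa r^2+\lambda\int\frac{(\nu-n_+)(\mathbf r')\,d\mathbf r'}{\sqrt{|\mathbf r-\mathbf r'|^2+z^2}}.
$$

Let a star denote reflection in the plane $x=a>0$. In the half-space $x>a$, the difference $\Phi-\Phi^*$ vanishes on the boundary and has nonnegative lower limit at infinity. Its source is proportional to $(\nu-\nu^*)+(n_+^*-n_+)$. Where $\phi<\phi^*$, the filling rule gives $\nu\ge\nu^*$, and $n_+^*\ge n_+$ throughout. Thus $\Phi-\Phi^*$ is superharmonic where it is negative, and the minimum principle shows that it is nowhere negative.

Consequently $\phi$ is radially nondecreasing and the $A_j$ are annuli. In $\Omega$ the function $\phi$ is locally constant, so $\Phi$ is smooth up to $z=0^+$ and $\nu$ is smooth. For $x,z>0$, the derivative $\partial_x\Phi$ is harmonic, nonnegative and not identically zero, and it vanishes on $\Omega$. Hopf's lemma gives

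$$
0<\partial_z\partial_x\Phi=-2\pi\lambda\,\partial_x(\nu-n_+),
$$

so $\nu'<0$ in $\Omega$. Together with the filling rule, this makes $\nu$ nonincreasing. Furthermore, for almost every $r$,

$$
\lambda\int r'k(r,r')\,|d\nu(r')|=U'(r)-\phi'(r)\le U'(r).
$$

Since $k$ diverges at $r=r'$, this excludes jumps of $\nu$. It also proves Eq. (5).

For $g\in\mathcal G$, put $\mathbf u=-(\nabla g)^\perp$ and $\tau_g=-\mathbf u\cdot\nabla\nu$. For a dipolar field $f$, let $\tilde f$ be a smooth, compactly supported dipolar function equal to $f(\cdot,\sigma_j)$ near each $A_j$. The radial component of $\mathbf u$ is $r^{-1}\partial_\theta g$. Integrating over angles and changing variable from $r$ to $t$,

$$
\int\tilde f\tau_g=\mathrm{Re}\langle v_f,-iv_g\rangle,\qquad\lambda\,\mathcal C(\tau_g)=\langle v_g,Kv_g\rangle. \tag{A1}
$$

Let $\mathcal T$ be the space of dipolar distributions of finite Coulomb energy supported in $\bigcup A_j$. It is a subspace of $H^{-1/2}$. We use two standard properties [16]. For a Lipschitz domain, $C_c^\infty(\Omega)$ is dense among the elements of $H^{-1/2}$ supported in $\overline\Omega$. Also, no nonzero element of $H^{-1/2}$ is supported on a smooth curve or at a point.

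Because $\nu'<0$, the first property makes the $\tau_g$ dense in $\mathcal T$. The supremum in Eq. (8) is thus

$$
\chi(f)=\sup_{\tau\in\mathcal T}\Big[2\int\tilde f\tau-\lambda\,\mathcal C(\tau)\Big]<\infty. \tag{A2}
$$

Finiteness means that $v_f$ lies in the range of $K^{1/2}$. The $v_g$ are dense, so $K$ is strictly positive and $\chi(f)=\|u_f\|^2$.

By Eq. (A1), the map $\tau_g\mapsto-iK^{1/2}v_g$ extends to an isometry of $\mathcal T$ onto $L^2$. A vector orthogonal to every $u_g$ corresponds to a distribution vanishing in $\Omega$, which is zero by the second property. This proves (a).

We shall also need the dual form of Eq. (A2). Let $\|\psi\|_*$ be the norm dual to $\mathcal C^{1/2}$. The Hahn–Banach theorem gives

$$
\chi(f)=\lambda^{-1}\inf\|\psi\|_*^2, \tag{A3}
$$

where $\psi$ runs over smooth, compactly supported functions equal to $-f(\cdot,\sigma_j)$ near each $A_j$.

## APPENDIX B: ENERGY AND LOW-LYING STATES

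The guiding center $\mathbf R=\mathbf r+\ell\boldsymbol\pi^\perp$ commutes with $\boldsymbol\pi$, and $[R_x,R_y]=i\ell^2$. Let $|j,\mathbf X\rangle$ be the state of level $j$ whose guiding center is in the coherent state at $\mathbf X$. Define

$$
T(c)=N\sum_j\int c(\mathbf X)\,|j,\mathbf X\rangle\langle j,\mathbf X|\,d\mathbf X .
$$

Then $T(e^{i\mathbf p\cdot\mathbf X})=e^{-\ell^2p^2/4}e^{i\mathbf p\cdot\mathbf R}$. Comparison with $e^{i\mathbf p\cdot\mathbf r}=e^{i\mathbf p\cdot\mathbf R}e^{-i\ell\mathbf p\cdot\boldsymbol\pi^\perp}$ gives

$$
\|[c(\mathbf r)-T(c)]\psi\|\le C\ell\,|c|_F\,(\|\boldsymbol\pi\psi\|+\|\psi\|),\qquad |c|_F=\int p\,|\hat c(\mathbf p)|\,d\mathbf p . \tag{B1}
$$

For the linear and quadratic terms of $U+w$, direct substitution gives an error $O(\ell)\langle1+r^2+\boldsymbol\pi^2\rangle$.

Consider a state of energy $O(N)$ with one-body density matrix $\gamma$. The matrix $\gamma_{jj'}(\mathbf X)=\langle j,\mathbf X|\gamma|j',\mathbf X\rangle$ lies between $0$ and $1$. Its diagonal elements $\rho_j$ are admissible in $\mathcal E_w$, and $\rho=\sum_j\rho_j$ satisfies $\|\rho\|_2^2\le\sum_j(2j+1)\int\rho_j\le C$.

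Let $V_a=(r^2+a^2)^{-1/2}$, with positive quadratic form $\mathcal C_a$, and let $\hat\rho=N^{-1}\sum_i\delta_{\mathbf r_i}$. We have $\|V-V_a\|_1=2\pi a$ and $|V_a*\rho|_F\le C/a$. Completing the square in $\mathcal C_a$ and using Eq. (B1), we obtain for $\ell\le a\le1$

$$
\frac{\langle H\rangle}N=\mathcal E_w[\rho]+\frac\lambda2\langle\mathcal C_a(\hat\rho-\rho)\rangle+\frac\lambda{N^2}\Big\langle\sum_{i<j}(V-V_a)_{ij}\Big\rangle+O\Big(a+\frac\ell a\Big). \tag{B2}
$$

The two middle terms are nonnegative. With $a=\ell^{1/2}$, this gives $E/N\ge\inf\mathcal E_w-CN^{-1/4}$.

The functional itself obeys the identity

$$
\mathcal E_w[\rho]-\mathcal E_w[\nu]=\sum_j\int(e_j+\phi-\mu+w_j)(\rho_j-\nu_j)+\frac\lambda2\mathcal C(\rho-\nu). \tag{B3}
$$

Choose $\psi$ as in Eq. (A3) for $f=w/\delta$. The last term of Eq. (B3) is at least $\delta\int\psi(\rho-\nu)-\delta^2\|\psi\|_*^2/2\lambda$. The function $w_j+\delta\psi$ vanishes near $A_j$ and is $O(\delta(1+r))$ elsewhere. For small $\delta$ it is therefore dominated by $|e_j+\phi-\mu|$. Since

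$$
(e_j+\phi-\mu)(\rho_j-\nu_j)=|e_j+\phi-\mu|\,|\rho_j-\nu_j|,
$$

the right side of Eq. (B3) is at least $-\delta^2\|\psi\|_*^2/2\lambda$. This is the lower bound in Eq. (9).

For the upper bound, add $\delta\tau_g$ to the partly filled levels of $\nu$, and form $\gamma=N\sum_j\int\rho_j|j,\mathbf X\rangle\langle j,\mathbf X|\,d\mathbf X$. Lieb's variational principle [17] states that, for a repulsive interaction, $E$ does not exceed the Hartree–Fock energy of any $0\le\gamma\le1$ of trace $N$. We drop the negative exchange term. The density of $\gamma$ is that of the $\rho_j$ smeared over a length $O(\ell)$, so $E/N\le\mathcal E_w[\rho]+O(\ell)$. Optimizing over $g$ completes Eq. (9), since $N^{-1/4}=o(\delta^2)$. Taking $\tau_g=0$, and $\psi$ built with fixed cutoffs, gives the uniform bound in (b).

Call a sequence of states *low* if $\langle H\rangle/N\to\mathcal E_0[\nu]$. For such states, Eqs. (B2) and (B3) imply

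$$
\sum_j\int|e_j+\phi-\mu|\,|\rho_j-\nu_j|\to0,\qquad\mathcal C(\rho-\nu)\to0 .
$$

Thus $\rho_j\to\nu_j$ in measure outside $A_j$. Because the $A_j$ are disjoint, $\rho_j\to\nu_j$ weakly everywhere. The kinetic energy in sufficiently high levels is $o(N)$.

For $j\ne j'$, the bound $|\gamma_{jj'}|^2\le\rho_j(1-\rho_j)$ and its counterpart with $j'$ show that $\gamma_{jj'}\to0$ in measure. Hence, for $c\in C_c^\infty$ and a matrix $M$ on finitely many levels,

$$
N^{-1}\Big\langle\sum_i[T(c)M]_i\Big\rangle\to\sum_jM_{jj}\int c\,\nu_j . \tag{B4}
$$

By Eq. (B1) and the bound on high levels, the same rule applies to $c(\mathbf r)$ and $\pi_ac(\mathbf r)\pi_b$.

At fixed $a$, Eq. (B2) gives $\limsup N^{-2}\langle\sum(V-V_a)\rangle\le Ca$. Since $\mathcal C_a$ increases as $a$ decreases, it also gives $\langle\mathcal C_a(\hat\rho-\nu)\rangle\to0$. Splitting pair sums at distance $a$ and then letting $a\to0$, we find

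$$
N^{-2}\Big\langle\sum_{i\ne j}\mathcal V(\mathbf r_i,\mathbf r_j)\Big\rangle\to\iint\mathcal V\,\nu\,\nu \tag{B5}
$$

for every kernel that is continuous off the diagonal and bounded by $C/|\mathbf r-\mathbf r'|$.

Let $P$ project on $0<H-E\le1$. For any unit vector $\Psi$ in its range, the states $(|0\rangle+e^{i\vartheta}\Psi)/\sqrt2$ are low. If $O$ is any of the sums above, normalized so that $\langle O\rangle/N$ converges, the limit is independent of $\vartheta$. It follows that

$$
\|PO|0\rangle\|=o(N). \tag{B6}
$$

## APPENDIX C: THE DISPLACEMENT OPERATOR

For $g\in\mathcal G$ we begin with

$$
\Gamma_0=\sum_i\big[\ell^{-2}g+\ell^{-1}\mathbf u\cdot\boldsymbol\pi\big]_i,\qquad\mathbf u=-(\nabla g)^\perp .
$$

It generates the incompressible flow $\mathbf u$. With $\mathsf d_0=i[\Gamma_0,\cdot\,]$, one has $\mathsf d_0c=\mathbf u\cdot\nabla c$ and $\mathsf d_0\pi_b=-(\partial_bu_a)\pi_a$. Writing $h=\boldsymbol\pi^2/2$,

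$$
\mathsf d_0h=-\pi_a\Theta_{ab}\pi_b,
$$

where $\Theta_{ab}=(\partial_au_b+\partial_bu_a)/2$ is the traceless strain.

This flow also deforms the cyclotron orbits, at an energy cost of the same order as the electrostatic one. We cancel that cost with a bounded operator. Let $s(\mathbf X)=\pi_a\Theta_{ab}(\mathbf X)\pi_b$. As a matrix in the orbital Landau index $n$, it connects only $n$ and $n\pm2$, with

$$
|s_{n,n+2}|^2=\tfrac12(n+1)(n+2)\,\mathrm{tr}\,\Theta^2 .
$$

Define

$$
q=\sum_{n\ne n'\le n_*}\frac{i\,T(s_{nn'})}{n-n'}\,|n\rangle\langle n'|,\qquad Q=\sum_iq_i,\qquad\Gamma_g=\Gamma_0+Q,
$$

where $n_*$ exceeds by at least two the highest index occupied in $\nu$. Then $i[q,h]=T(s)$ on these levels.

The operator $q$ is bounded and $\|[q,\mathbf r]\|\le C\ell$, so that $\|[q,c(\mathbf r)]\|\le C\ell|c|_F$. Hence $Q$ contributes $O(\ell)$ to Eq. (10). The contribution of $\Gamma_0$ tends to $\sum_j\int\nu_j\,\mathbf u\cdot\nabla f(\cdot,\sigma_j)=\int\tilde f\tau_g$. With Eq. (A1), this proves Eq. (10).

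Next, with $\mathsf d_Q=i[Q,\cdot\,]$,

$$
N\|L^{1/2}Y_g\|^2\le\langle\mathsf d_0^2H\rangle+2\langle\mathsf d_Q\mathsf d_0H\rangle+\langle\mathsf d_Q^2H\rangle . \tag{C1}
$$

This is the usual double commutator formula, and it is legitimate despite the Coulomb singularity. Indeed, $e^{is\Gamma_0}He^{-is\Gamma_0}$ is twice differentiable in $s$ as a quadratic form, because the flow is smooth and $\mathsf d_0V$ and $\mathsf d_0^2V$ are bounded by $CV$. Lower semicontinuity then puts $\Gamma_0|0\rangle$ in the form domain and gives the first term as an upper bound. The operator $Q$ preserves that domain.

We evaluate the kinetic part of Eq. (C1) with Eq. (B4), which requires only diagonal elements. The operator $\mathsf d_0^2h$ has the form $\pi_aM_{ab}\pi_b$, with $M$ symmetric and $\mathrm{tr}\,M=2\,\mathrm{tr}\,\Theta^2$. Its diagonal element is $(2n+1)\,\mathrm{tr}\,\Theta^2$. Up to $O(\ell)$, the other two terms are $-2$ and $+1$ times

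$$
i[q,s]_{nn}=|s_{n,n+2}|^2-|s_{n,n-2}|^2=(2n+1)\,\mathrm{tr}\,\Theta^2 .
$$

The three kinetic terms therefore cancel in every occupied level.

The potential terms containing $Q$ are $o(N)$. For one-body potentials this follows from $\|[q,\mathbf r]\|\le C\ell$. For the pair kernels $\mathcal V=V$ and $\mathsf d_0V$, split smoothly at distance $a$. The far part has a commutator with $q$ of norm $O(\ell)$ at fixed $a$.

For the near part $\mathcal V_<$, expand the commutators and apply the Cauchy–Schwarz inequality. This leaves sums of $\langle O|\mathcal V_<|O\rangle$ over pairs $(i,j)$, where $O$ is a product of at most two factors $q_i,q_j$, and $|\mathcal V_<|$ is the modulus of the kernel. If $O=1$, Appendix B bounds the sum by $(Ca+o(1))N^2$. If $O$ contains $q_i^p$, fix electron $j$ at $\mathbf r'$. Antisymmetry in the other electrons bounds the sum over $i$ by

$$
\mathrm{tr}\big(q^p\,|\mathcal V_<(\cdot,\mathbf r')|\,q^p\big)\le CNa,
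$$

since each of the finitely many levels has density $N$. The near part thus contributes at most $CaN$ to Eq. (C1) asymptotically, and $a$ is arbitrary.

There remains the potential part of $\langle\mathsf d_0^2H\rangle/N$. By Eqs. (B4) and (B5), it tends to the second derivative of the electrostatic energy of the transported density $\nu_s$:

$$
\lambda\,\mathcal C(\tau_g)+\int\phi\,\partial_s^2\nu_s .
$$

The second term vanishes because $\phi$ is constant in each annulus and the flow conserves the charge of each. With Eq. (A1), this proves Eq. (11).

Finally, put $G=\sum_ig(\mathbf r_i)$. Using $i[h,\boldsymbol\pi]=\boldsymbol\pi^\perp$, two commutations give

$$
-[H,[H,G]]=\ell\sum_i(\mathbf u\cdot\boldsymbol\pi)_i+\ell^2\Sigma,
$$

where

$$
\Sigma=\sum_i\Big[\pi_a(\partial_a\partial_bg)\pi_b-\tfrac{\ell^2}4\Delta^2g-\nabla g\cdot\nabla(U+w)\Big]_i-\frac\lambda N\sum_{i<j}(\nabla g_i-\nabla g_j)\cdot\nabla V(\mathbf r_i-\mathbf r_j).
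$$

Consequently,

$$
\ell^2\Gamma_g=G-[H,[H,G]]+\ell^2(Q-\Sigma).
$$

Equation (B6) applies to $Q-\Sigma$, and $\ell^2=1/(2\pi N)$. Therefore

$$
P(Y_g-I_g)=-(H-E)^2PI_g+o(1)
$$

in norm.

The f-sum rule gives $\|(H-E)^{1/2}I_g\|\le C$, so $\|L^{-1/2}(H-E)^2PI_g\|=O(\ell)$. Since $(1+L)^{-1}L^{1/2}\le\min(1,L^{-1/2})$, Eq. (12) holds on the range of $P$. On the higher states $(1+L)^{-1}\le\ell^2$, whereas $\|L^{1/2}Y_g\|=O(1)$ and $\|L^{1/2}I_g\|=O(1/\ell)$. This completes the proof of Eq. (12).

All the limits in this Appendix hold along arbitrary sequences of $\xi$ and of ground states. They are therefore uniform, as stated in (c).
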